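# A priority-free proof of the dichotomy for c.e. orbit equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and San Mauro proved that every c.e. orbit equivalence relation is computably bireducible with exactly one of equality and almost equality of c.e. sets. Their proof uses three priority constructions on trees of strategies, together with the $\Sigma^0_3$-universality of almost equality. We give a short, self-contained proof with no priority argument. Its main step is a finite-extension embedding of almost equality in which new points are chosen so large that the resulting sets have c.e. complements.

## 1. The theorem and what is new

Let $(W_e)_{e\in\omega}$ be the standard enumeration of the c.e. sets, and let $W_{e,s}$ be the part of $W_e$ enumerated by the end of stage $s$. We identify sets with their characteristic functions, and write $X=^*Y$ if $X\triangle Y$ is finite. Put
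$$i=^{ce}j\iff W_i=W_j,\qquad\qquad i\mathrel{E_0^{ce}}j\iff W_i=^*W_j .$$
For equivalence relations $R,S$ on $\omega$, write $R\le_c S$ if some computable $f$ satisfies $iRj\iff f(i)\,S\,f(j)$. Write $R\equiv_c S$ if each reduces to the other.

Following Coskey, Hamkins and Miller [2], an action of a computable group $H$ on the collection of c.e. sets is *computable in indices* if there is a computable $\alpha$ with $W_{\alpha(\gamma,e)}=\gamma\cdot W_e$. The associated *c.e. orbit equivalence relation* is
$$i\mathrel E j\iff(\exists\gamma\in H)\ \ \gamma\cdot W_i=W_j .$$

**Theorem** (Andrews–San Mauro [1]). *Every c.e. orbit equivalence relation $E$ is computably bireducible with exactly one of $=^{ce}$ and $E_0^{ce}$. The first alternative holds if and only if the acting group is finite modulo the kernel of the action.*

### The previous proof

The only earlier proof I know is that of [1]. It first shows that the action comes from permutations of $\omega$. It then runs three separate constructions on trees of strategies with infinitary outcomes:

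1. a reduction of $=^{ce}$ to every $E$ [1, Theorem 3.1];
2. $\Sigma^0_3$-universality of $E$ when some orbit on $\omega$ is infinite [1, §3.2];
3. $\Sigma^0_3$-universality of $E$ when the pointwise stabilizer of every finite set acts nontrivially [1, §3.3]. This also needs a preliminary construction of a subgroup with computable orbits.

For the upper bound $E\le_c E_0^{ce}$, it quotes the theorem of Ianovski, Miller, Ng and Nies [7] that every $\Sigma^0_3$ equivalence relation reduces to $E_0^{ce}$. That theorem is proved in [7] using effectively inseparable Boolean algebras.

### What is new

The contribution of this paper is the proof.

- Constructions 2 and 3 are replaced by a single finite-extension construction (Proposition 4). The one-line formula (5) turns it into a computable reduction. No requirements, restraints or injuries occur.
- Construction 1 is unnecessary. Its conclusion is needed only for finite groups, where unions of orbits give the reduction.
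- The theorem from [7] gets a short direct proof (Proposition 6).

Only textbook computability theory [9] is assumed. The constructions in [1] also diagonalize against all computable permutations. The theorem does not need this, and we do not reprove it.

### Credit

Lemma 1 is from [1, §2], and its first step is the monotonicity lemma of [2]. The invariant in Lemma 2 is a variant of the one in [1, §3.1]. The subsequence argument in Lemma 3 takes the place of Neumann's lemma [8], which [1] uses for a related purpose. The tree of group elements in Proposition 4 follows the classical Glimm–Effros construction [4, 5, 6]. Making a set co-c.e. by placing its elements beyond settling times goes back to Dekker's deficiency sets [3], which also suggested the proof of Proposition 6.

## 2. Permutations, and the finite case

Fix $H$, $\alpha$ and $E$ as above.

**Lemma 1.** *Each $\gamma\in H$ acts by a permutation $\hat\gamma$ of $\omega$: for every c.e. set $W$ we have $\gamma\cdot W=\{\hat\gamma(a):a\in W\}$. The map $(\gamma,a)\mapsto\hat\gamma(a)$ is computable.*

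*Proof.* Let $U\subseteq V$ be c.e., and let $K$ be the halting set. There is a computable $p$ with $W_{p(e)}=U$ for $e\notin K$ and $W_{p(e)}=V$ for $e\in K$. If some $a$ belonged to $(\gamma\cdot U)\setminus(\gamma\cdot V)$, then
$$\omega\setminus K=\{e: a\in W_{\alpha(\gamma,p(e))}\}$$
would be c.e. So $\gamma$ preserves inclusion, and so does $\gamma^{-1}$.

Thus $\gamma$ is an automorphism of the c.e. sets ordered by inclusion. It therefore permutes the atoms, which are the singletons. Write $\gamma\cdot\{a\}=\{\hat\gamma(a)\}$. Then
$$a\in W\iff\{a\}\subseteq W\iff\hat\gamma(a)\in\gamma\cdot W.$$
To compute $\hat\gamma(a)$, use $\alpha$ to enumerate $\gamma\cdot\{a\}$. ∎

Let $G=\{\hat\gamma:\gamma\in H\}$. This permutation group is $H$ modulo the kernel of the action. For arbitrary $X,Y\subseteq\omega$, write $X\sim Y$ if $gX=Y$ for some $g\in G$. Then $iEj\iff W_i\sim W_j$.

In algorithms, elements of $G$ are named by elements of $H$. We can list, multiply, invert and evaluate them. We never need to decide whether two names denote the same permutation.

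**Lemma 2.** *If $G$ is finite, then $E\equiv_c\ =^{ce}$.*

*Proof.* There are infinitely many $G$-orbits on $\omega$. List them computably and without repetition as $O_0,O_1,\dots$. The sets $\bigcup_{n\in W_i}O_n$ are uniformly c.e. They are $G$-invariant, so two of them are $\sim$-equivalent exactly when they are equal. This reduces $=^{ce}$ to $E$.

For the converse, let
$$I(W)=\{D\subseteq\omega \text{ finite}: D\subseteq gW\text{ for some }g\in G\}.$$
With finite sets coded by numbers, $I(W_i)$ is uniformly c.e. It suffices to show that $U\sim V\iff I(U)=I(V)$. The forward direction is clear.

Suppose $I(U)=I(V)$. Each $U\cap[0,n)$ lies in some $gV$. One $g$ works for infinitely many $n$, so $U\subseteq gV$. Likewise $V\subseteq hU$ for some $h\in G$. If $r$ is the order of $gh$, then
$$U\subseteq gV\subseteq ghU\subseteq\dots\subseteq(gh)^rU=U.$$
Hence $U=gV$. ∎

## 3. The infinite case

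Throughout this section $G$ is infinite. We need one combinatorial fact, which involves no computability.

**Lemma 3.** *For all finite sets $B\subseteq D\subseteq\omega$ and every $N$, there are $N$ distinct, pairwise $\sim$-equivalent finite sets, each of which meets $D$ in exactly $B$.*

*Proof.* We first find $h\in G$ and $a\in\omega$ such that

$(*)$ $a$ and $ha$ are distinct points outside $D$, and each $d\in D$ satisfies $hd=d$ or $hd\notin D$.

If all orbits on $\omega$ are finite, then two distinct elements of $G$ agree on $D$. So some $h\ne1$ fixes $D$ pointwise, and we let $a$ be any point that it moves.

Otherwise, pick $a\notin D$ with infinite orbit, and $g_0,g_1,\ldots\in G$ with $g_na\to\infty$. Pass to a subsequence so that, for each $d\in D$, the sequence $g_nd$ is constant or tends to infinity. Then $h=g_0^{-1}g_n$ satisfies $(*)$ for large $n$.

*The case $N=2$.* Let $A=B\cup h^{-1}B$. By $(*)$, the sets $A$ and $A\cup\{a\}$ and their images under $h$ all meet $D$ in $B$. Since $a\notin A$ and $ha\ne a$, the permutation $h$ cannot preserve both $A$ and $A\cup\{a\}$. So one of them, say $C$, satisfies
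$$C\ne hC,\qquad C\cap D=hC\cap D=B .$$

*From $N$ to $2N$.* Assume the lemma for $N$ and all pairs of finite sets. Take $C,h$ as above, and let $S=D\cup C\cup hC$. Apply the assumption to the pair $C\subseteq S\cup h^{-1}S$ to get sets $Y_1,\dots,Y_N$. Then $Y_k\cap S=C$ and $hY_k\cap S=hC$. So the $2N$ sets $Y_k$ and $hY_k$ are distinct and equivalent, and they all meet $D$ in $B$. ∎

We now reduce $=^*$ to $\sim$ on all of $2^\omega$. The construction has a free parameter $t\in\omega^\omega$: points added at step $n$ must be at least $t(0),\dots,t(n)$.

**Proposition 4.** *There is an oracle algorithm which, given any $t\in\omega^\omega$ and $x\in2^\omega$, decides a set $\Phi(t,x)\subseteq\omega$, and which has the following properties.*

**(a)** *For all $t,x,y$, we have $x=^*y\iff\Phi(t,x)\sim\Phi(t,y)$.*

**(b)** *Suppose $a\in\Phi(t,x)$. If $t'(n)=t(n)$ and $x'(n)=x(n)$ for every $n$ with $t(n)\le a$, then $a\in\Phi(t',x')$.*

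*Proof.* List $G$ effectively as $\gamma_0,\gamma_1,\dots$, and let $\Gamma_n=\{1\}\cup\{\gamma_k^{\pm1}:k\le n\}$. We define finite sets $B_n$, numbers $\ell_n$, and elements $g_\sigma\in G$ for binary strings $\sigma$. Throughout, we write
$$X_\sigma=g_\sigma B_{|\sigma|}.$$
Start with $B_0=\emptyset$, $g_{\emptyset}=1$ and $\ell_{-1}=0$.

*Step $n$.* We are given $B_n$ and $g_\sigma$ for $\sigma\in2^n$. Let $\ell_n$ be the least number greater than both $\ell_{n-1}$ and $t(n)$ such that
$$\gamma X_\sigma\subseteq[0,\ell_n)\qquad\text{for all }\sigma\in2^n,\ \gamma\in\Gamma_n. \tag{1}$$
Then search, in a fixed effective order, for a finite set $B_{n+1}$ and an element $h\in G$ such that, on setting
$$g_{\sigma0}=g_\sigma,\qquad g_{\sigma1}=g_\sigma h,$$
the following hold for all $\sigma,\tau\in2^n$ and $\gamma\in\Gamma_n$:
$$X_{\sigma0}\cap[0,\ell_n)=X_{\sigma1}\cap[0,\ell_n)=X_\sigma, \tag{2}$$
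$$\gamma X_{\sigma0}\ne X_{\tau1}. \tag{3}$$
These are decidable conditions on finite sets.

*The search succeeds.* Put
$$D=\bigcup_{\sigma\in2^n}g_\sigma^{-1}[0,\ell_n),\qquad F=\{g_\tau^{-1}\gamma g_\sigma:\sigma,\tau\in2^n,\ \gamma\in\Gamma_n\}.$$
By (1), $B_n\subseteq D$. Lemma 3 gives $|F|+1$ distinct equivalent finite sets meeting $D$ in $B_n$. Let $B_{n+1}$ be one of them. Among them is a set $hB_{n+1}$ that differs from $fB_{n+1}$ for every $f\in F$, which is (3). Moreover, $B_{n+1}$ and $hB_{n+1}$ both meet $g_\sigma^{-1}[0,\ell_n)$ in $B_n$. Applying $g_\sigma$ gives (2).

Now define
$$\Phi(t,x)=\bigcup_nX_{x\upharpoonright n}.$$
By (2), this union is increasing. Since the $\ell_n$ increase, (1) and (2) give
$$\Phi(t,x)\cap[0,\ell_n)=X_{x\upharpoonright n}. \tag{4}$$
As $\ell_n>n$, this decides $\Phi(t,x)$ from $t$ and $x$.

*Proof of (a).* Suppose $x(n)=y(n)$ for all $n\ge m$. From step $m$ on, $g_{x\upharpoonright n}$ and $g_{y\upharpoonright n}$ are multiplied on the right by the same elements. So $g=g_{y\upharpoonright n}\,g_{x\upharpoonright n}^{-1}$ does not depend on $n\ge m$. It maps $X_{x\upharpoonright n}$ onto $X_{y\upharpoonright n}$ for all such $n$. Hence $g\Phi(t,x)=\Phi(t,y)$.

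Conversely, suppose $\gamma_m\Phi(t,x)=\Phi(t,y)$. For $n\ge m$, (1) and (4) give
$$\gamma_mX_{x\upharpoonright n}\subseteq\Phi(t,y)\cap[0,\ell_n)=X_{y\upharpoonright n}.$$
Both sides have $|B_n|$ elements, so they are equal. In particular, $\gamma_mX_{x\upharpoonright(n+1)}=X_{y\upharpoonright(n+1)}$ for all $n\ge m$. By (3), applied to $\gamma_m$ and $\gamma_m^{-1}$, this forces $x(n)=y(n)$ for all $n\ge m$.

*Proof of (b).* Choose $n$ with $a\in X_{x\upharpoonright(n+1)}\setminus X_{x\upharpoonright n}$. By (2),
$$a\ge\ell_n\ge \max\{t(0),\dots,t(n)\}.$$
So $t'$ and $x'$ agree with $t$ and $x$ on $[0,n]$. The set $X_{x\upharpoonright(n+1)}$ depends only on these values of $t$ and $x$, so $a\in\Phi(t',x')$. ∎

It remains to choose $t$.

**Corollary 5.** *If $G$ is infinite, then $E_0^{ce}\le_cE$.*

*Proof.* Let $x_i=W_i\setminus[0,i)$. Let $t(n)$ be the last stage at which $n$ enters one of $W_0,\dots,W_n$, or $0$ if there is no such stage. Define $x_{i,s}$ and $t_s$ in the same way, using only stages $\le s$. These approximations are uniformly computable. Whenever $s\ge t(n)$, we have $t_s(n)=t(n)$ and $x_{i,s}(n)=x_i(n)$ for every $i$.

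We claim that
$$a\notin\Phi(t,x_i)\iff(\exists s\ge a)\ \ a\notin\Phi(t_s,x_{i,s}). \tag{5}$$
If $a\notin\Phi(t,x_i)$, the computation showing this reads only finitely many oracle values. So $a\notin\Phi(t_s,x_{i,s})$ for all large $s$. If $a\in\Phi(t,x_i)$ and $s\ge a$, the approximations are correct at every $n$ with $t(n)\le a$. So $a\in\Phi(t_s,x_{i,s})$ by (b). This proves (5).

By (5), there is a computable $f$ with $W_{f(i)}=\omega\setminus\Phi(t,x_i)$. Permutations commute with complementation, so (a) gives
$$W_i=^*W_j\iff x_i=^*x_j\iff\Phi(t,x_i)\sim\Phi(t,x_j)\iff W_{f(i)}\sim W_{f(j)}.\qquad∎$$

## 4. The upper bound

The next statement is due to Ianovski, Miller, Ng and Nies [7]. A reader willing to quote it, as [1] does, can skip its proof.

**Proposition 6.** *Every $\Sigma^0_3$ equivalence relation $R$ satisfies $R\le_cE_0^{ce}$.*

*Proof.* Regard each number $e=\langle i,j,k\rangle$ as an edge joining $i$ and $j$. By the usual normal form, there is a computable predicate $Q$ with
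$$iRj\iff(\exists k)(\exists^\infty u)\ Q(\langle i,j,k\rangle,u).$$
Call $e$ *true* if $Q(e,u)$ holds for infinitely many $u$, and *false* otherwise. By adding dummy values of $k$, we may assume that infinitely many edges are false.

For a nonempty finite set $F$ of edges, let $R_F$ be the equivalence relation on $\omega$ generated by the edges $e<\max F$ with $e\notin F$. It is uniformly decidable and has finite classes. Let $\mathcal F$ be the family of nonempty finite sets of false edges. Then
$$iRj\iff i\,R_F\,j\ \text{ for all but finitely many }F\in\mathcal F. \tag{6}$$
Indeed, a true edge $e$ joining $i$ and $j$ gives $i\,R_F\,j$ for every $F\in\mathcal F$ with $\max F>e$. Conversely, if $F$ consists of the first $n\ge1$ false edges, then $R_F$ is generated by true edges, so $R_F\subseteq R$.

Let $T$ be the set of pairs $(F,s)$ such that $F$ is a nonempty finite set of edges and $s$ is the least number satisfying
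$$(\forall e\in F)(\forall u\ge s)\ \neg Q(e,u).$$
The set $T$ is co-c.e., because leastness says only that $s=0$ or $Q(e,s-1)$ holds for some $e\in F$. Each $F\in\mathcal F$ occurs in exactly one pair of $T$, and no other $F$ occurs. The sets
$$V_i=\{\langle F,s,m\rangle:(F,s)\notin T\ \text{ or }\ m\,R_F\,i\}$$
are therefore uniformly c.e.

The sets $V_i$ and $V_j$ differ on column $(F,s)$ exactly when $(F,s)\in T$ and $i\,R_F\,j$ fails. On each such column the difference is finite. So by (6), $V_i=^*V_j\iff iRj$. ∎

## 5. Proof of the theorem

If $G$ is finite, then $E\equiv_c\ =^{ce}$ by Lemma 2.

If $G$ is infinite, then $E_0^{ce}\le_cE$ by Corollary 5. The relation $E$ is $\Sigma^0_3$, since $iEj\iff(\exists\gamma)\ W_{\alpha(\gamma,i)}=W_j$. So $E\le_cE_0^{ce}$ by Proposition 6.

Finally, the two alternatives exclude each other. Every class of a relation reducible to $=^{ce}$ is $\Pi^0_2$. But the $E_0^{ce}$-class $\{i:W_i\text{ is finite}\}$ is $\Sigma^0_2$-complete, and so is not $\Pi^0_2$. ∎
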